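\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}

\title{Floating bodies with respect to an arbitrary convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the right derivative of volume of the $C$-ball floating body of $K$ for all convex bodies $K$ and $C$ such that $K$ fits into a translate of $C$. No smoothness or curvature assumption is made. The derivative is a relative affine surface area, built from the determinant of the difference of the Weingarten maps. The same quantity governs random approximation by intersections of translates of $C$. For ball-polyhedra it vanishes, and in dimensions $n\ge 3$ we show that the volume difference is then asymptotic to an explicit positive multiple of $\delta^{4/(n+2)}$.
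\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, and convex bodies are compact convex sets in $\R^n$ with interior points. Fix a convex body $C$. A convex body is \emph{$C$-ball convex} if it is an intersection of translates of $C$ \cite{LNT}. For $C=R\,B_2^n$ one speaks of $R$-ball convex bodies; see the survey \cite{BLN}.

The classical floating body $K_\delta$ \cite{BL,SW} is what remains of $K$ when all caps of volume at most $\delta$ are removed. Sch\"utt and Werner \cite{SW} proved for every convex body $K$ that $\delta^{-2/(n+1)}\vol_n(K\setminus K_\delta)$ converges to a constant multiple of the affine surface area
\[
as(K)=\int_{\partial K}\kappa(K,x)^{\frac1{n+1}}\,d\mu_K(x).
\]
Sch\"utt \cite{S94} proved the corresponding statement for random polytopes, again for every $K$.

\vskip 2mm
Sch\"utt, Werner and Yalikun \cite{SWY} replaced the half-spaces by translates of $C$. They obtained the volume derivative for $C=R\,B_2^n$ and bodies all of whose principal curvatures exceed $1/R$. Werner and Yalikun \cite[Theorem 10]{WY} give a weighted version, stated for all $R$-ball convex bodies. Illumination bodies are treated in \cite{OWY}. Molchanov and Nagy \cite{MN} identify $C$-ball floating bodies with the level sets of a statistical depth, and apply the volume asymptotics of \cite{SWY,WY} to them. For smooth planar bodies, random approximation was studied in \cite{FKV} when $C$ is a disc and in \cite{FPV,FP} for more general $C$; the paper \cite{FP} also considers floating bodies. Random ball-polytopes in smooth bodies of higher dimension were studied in \cite{Fodor}. To our knowledge, for $n\ge3$ the volume derivative has been known only when $C$ is a Euclidean ball or, by affine covariance, an ellipsoid.

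\vskip 2mm
In this paper we determine the derivative for every pair $K$, $C$. We do not even require $K$ to be $C$-ball convex. Two difficulties arise that are absent for balls. The principal directions of $K$ and $C$ differ, and as a result the limit is in general not the expression suggested in \cite{SWY}. Also, a translate of $C$ may touch $K$ in several places, so that the sets which are cut off need not be local. We control this by means of the Minkowski difference of $C$ and $K$.

The same method extends the theorem of \cite{S94} to all pairs $K$, $C$. We then turn to ball-polyhedra, the basic examples with derivative zero, and find their exact asymptotics for $n\ge3$. Finally we establish the main properties of the new functional. They include, in every dimension, the isoperimetric inequality that was proved for $n=2$ in \cite{OWY}.

\vskip 3mm
\noindent{\bf Further notation.}
$B_2^n(a,r)$ is the closed Euclidean ball with center $a$ and radius $r$, and $B_2^n=B_2^n(0,1)$. The surface measures of $\partial K$ and $S^{n-1}$ are $\mu_K$ and $\sigma$, and $\mathcal H^k$ is $k$-dimensional Hausdorff measure. The support function of $M$ is $h_M$. The letter $c$ stands for positive constants that may depend on the bodies and on the weight and may differ between occurrences.

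\section{Results}

A point $x\in\partial K$ is \emph{normal} if the convex function that describes $\partial K$ over a support hyperplane at $x$ has a second order Taylor expansion there with vanishing linear part. The outer unit normal $N_K(x)$ is then unique. The Hessian is the Weingarten map $W_K(x)$, which acts on $N_K(x)^\perp$, and $\kappa(K,x)=\det W_K(x)$. By Alexandrov's theorem almost every boundary point is normal. Likewise, if $M\ne\emptyset$ is compact and convex, then $h_M$ has a second order expansion at almost every $u\in S^{n-1}$. We write $D_M(u)$ for its Hessian restricted to $u^\perp$, and $f_M=\det D_M$.

Let $\partial_+K$ be the set of normal points with $\kappa(K,x)>0$. We use the following standard facts; see \cite{Hug,Schneider}.
\begin{itemize}
\item[(C1)] $f_M$ is the density of the absolutely continuous part of the surface area measure of $M$.
\item[(C2)] $N_K$ maps $\partial_+K$ bijectively onto $\{f_K>0\}$. Its inverse is $\nabla h_K$, and $W_K(x)=D_K(N_K(x))^{-1}$.
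\item[(C3)] $\int_{\partial_+K}g(N_K(x))\,d\mu_K(x)=\int_{S^{n-1}}g f_K\,d\sigma$ for measurable $g\ge0$. In particular, preimages of $\sigma$-null sets in $\partial_+K$ are $\mu_K$-null.
\end{itemize}

\begin{definition}[\cite{SWY,WY}]
Let $\phi:K\to(0,\infty)$ be continuous and $\delta>0$. The weighted $C$-ball floating body of $K$ is
\[
K^{C,\phi}_\delta=\bigcap\Big\{C+z:\ \int_{K\setminus(C+z)}\phi\le\delta\Big\}.
\]
For $\phi\equiv1$ we write $K^C_\delta$, and $K_\delta^R$ if in addition $C=R\,B_2^n$.
\end{definition}

If no translate of $C$ contains $K$, this family of translates is empty for small $\delta$. We therefore always assume that $K$ \emph{fits into} $C$, meaning that
\[
L=C\ominus K=\{y:K+y\subset C\}\neq\emptyset .
\]
The set $L$ is compact and convex, and $h_K+h_L\le h_C$. The set of \emph{contact directions} is
\[
U=\{u\in S^{n-1}:h_K(u)+h_L(u)=h_C(u)\}.
\]

\begin{proposition}\label{contact}
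Let $K$ fit into $C$.

\noindent(i) $D_K(u)+D_L(u)=D_C(u)$ for almost every $u\in U$.

\noindent(ii) Suppose that $D_K(u)$ and $D_L(u)$ exist and $f_L(u)>0$. Put $x=\nabla h_K(u)$ and $y=\nabla h_L(u)$. Then $u\in U$ and $(K+y)\cap\partial C=\{x+y\}$.

\noindent(iii) If $K$ is $C$-ball convex, then $N_K(x)\in U$ for every normal point $x$.
\end{proposition}

By (i) and (C3), for almost every $x\in\partial_+K$ with $u=N_K(x)\in U$ we have $D_C(u)\ge D_K(u)>0$. Hence $C$ has a Weingarten map $W_C(u):=D_C(u)^{-1}\le W_K(x)$ at its boundary point with normal $u$.

\begin{definition}
The relative Gauss curvature is defined almost everywhere on $\partial K$ by
\[
\kappa^C(K,x)=\det\big(W_K(x)-W_C(N_K(x))\big)\qquad\text{if }x\in\partial_+K\text{ and }N_K(x)\in U,
\]
and by $\kappa^C(K,x)=0$ otherwise. The relative affine surface area is
\[
as^C(K)=\int_{\partial K}\kappa^C(K,x)^{\frac1{n+1}}\,d\mu_K(x).
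\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $K$ and $C$ be convex bodies such that $K$ fits into $C$, and let $\phi:K\to(0,\infty)$ be continuous. Then
\[
\lim_{\delta\to0}\frac{\vol_n(K\setminus K_\delta^{C,\phi})}{\delta^{\frac2{n+1}}}
=c_n\int_{\partial K}\kappa^C(K,x)^{\frac1{n+1}}\phi(x)^{-\frac2{n+1}}\,d\mu_K(x),
\]
where $c_n=\frac12\big(\frac{n+1}{\vol_{n-1}(B_2^{n-1})}\big)^{\frac2{n+1}}$. In particular, for every $C$ and every $C$-ball convex body $K$,
\[
\lim_{\delta\to0}\frac{\vol_n(K)-\vol_n(K_\delta^{C})}{\delta^{\frac2{n+1}}}=c_n\,as^C(K).
\]
\end{theorem}

For $C=R\,B_2^n$ we have $W_C=\frac1R\mathrm{Id}$. If $K$ is $R$-ball convex, then $as^C(K)$ is the quantity $as^R(K)$ of \cite{SWY}, and we recover the volume derivatives of \cite{SWY} and \cite[Theorem 10]{WY}.

Since $D_K^{-1}-D_C^{-1}=D_K^{-1}D_LD_C^{-1}$ in case (i), Proposition \ref{contact} and (C3) give a formula in which $U$ no longer appears:
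\begin{equation}\label{sphere}
as^C(K)=\int_{S^{n-1}}f_K^{\frac n{n+1}}\Big(\frac{f_{C\ominus K}}{f_C}\Big)^{\frac1{n+1}}d\sigma .
\end{equation}
The quotient is read as $0$ where $f_C=0$. Thus the volume difference has exact order $\delta^{2/(n+1)}$ if and only if $f_Kf_{C\ominus K}>0$ on a set of positive measure.

In \cite{SWY}, the product of the differences of the principal curvatures of $K$ and $C$ was proposed in place of $\kappa^C$. This does not give the limit in general. Let $n=3$, let $a_1\le a_2$ and $b_1\le b_2$ be the eigenvalues of $W_K$ and $W_C$, and let $\vartheta$ be the angle between the eigendirections for $a_1$ and $b_1$. Then
\[
\kappa^C=(a_1-b_1)(a_2-b_2)\cos^2\vartheta+(a_1-b_2)(a_2-b_1)\sin^2\vartheta .
\]
Take two non-spherical ellipsoids of revolution with non-parallel axes, with $K$ so small that it is $C$-ball convex and $a_1>b_2$ everywhere. Then $\kappa^C$ lies strictly between the two products almost everywhere. Neither ordering of the curvatures yields $as^C(K)$.

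\vskip 2mm
The next theorem concerns random approximation.

\begin{theorem}\label{random}
Let $K$ fit into $C$. Let $K^C_{(N)}$ be the intersection of all translates of $C$ that contain $N$ independent uniform random points of $K$. Then
\[
\lim_{N\to\infty}\Big(\frac{N}{\vol_n(K)}\Big)^{\frac2{n+1}}\mathbb E\,\vol_n\big(K\setminus K^C_{(N)}\big)=d_n\,as^C(K),
\]
where $d_n=c_n\frac{(n^2+n+2)(n^2+1)}{(n+3)(n+1)!}\Gamma\big(\frac{n^2+1}{n+1}\big)$.
\end{theorem}

For ball-polyhedra, Theorem \ref{main} gives only $o(\delta^{2/(n+1)})$. For ordinary polytopes the true order is $\delta\log^{n-1}(1/\delta)$ \cite{S91}. Ball-polyhedra behave differently, because their ridges are curved more strongly than the balls. For $0<s<\theta<\pi$ put
\begin{gather*}
\alpha=\frac{\sin(\theta-s)}{\sin\theta},\qquad \beta=\frac{\sin s}{\sin\theta},\\
g_\theta(s)=\frac12\left(\frac{n(n+2)\sin\theta}{\vol_{n-2}(B_2^{n-2})}\,\alpha\beta\,(\alpha+\beta-1)^{\frac{n-2}2}\right)^{\frac2{n+2}},\qquad
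\gamma_n(\theta)=\frac12\int_0^\theta\big(g_\theta'^{\,2}-g_\theta^2\big)\,ds .
\end{gather*}

\begin{theorem}\label{poly}
Let $n\ge3$ and let $K=\bigcap_{i=1}^mB_2^n(a_i,R)$ be a convex body, with $m\ge2$ distinct centers. Let $F_{ij}=K\cap\partial B_2^n(a_i,R)\cap\partial B_2^n(a_j,R)$ and $\theta_{ij}=2\arcsin\frac{\|a_i-a_j\|}{2R}$. Then
\[
\lim_{\delta\to0}\frac{\vol_n(K)-\vol_n(K_\delta^R)}{\delta^{\frac4{n+2}}}
=R^{-\frac{2(n-2)}{n+2}}\sum_{i<j}\gamma_n(\theta_{ij})\,\mathcal H^{n-2}(F_{ij}),
\]
and this number is positive and finite.
\end{theorem}

For $n=2$ the integral defining $\gamma_n$ diverges, and we do not treat disc-polygons. We close with the properties of $as^C$.

\begin{proposition}\label{prop}
(i) $as^{TC}(TK)=|\det T|^{\frac{n-1}{n+1}}as^C(K)$ for invertible affine maps $T$.

\noindent(ii) If $K$, $M$, $K\cup M$ and $K\cap M$ are $C$-ball convex bodies, then
\[
as^C(K\cup M)+as^C(K\cap M)=as^C(K)+as^C(M).
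\]
(iii) $as^C$ is upper semicontinuous on the convex bodies that fit into $C$.

\noindent(iv) Let $K$ be $C$-ball convex and $as(C)>0$. Define $\lambda\in[0,1]$ by $as(K)=\lambda^{\frac{n(n-1)}{n+1}}as(C)$. Then
\[
as^C(K)\le\big(\lambda^n(1-\lambda)\big)^{\frac{n-1}{n+1}}as(C),
\]
with equality for $K=\lambda C$. In particular, $as^C(K)\le as^C(\frac n{n+1}C)$.

\noindent(v) If $K$ is $R$-ball convex and $\vol_n(K)=\vol_n(rB_2^n)$, then $as^R(K)\le as^R(rB_2^n)$, with equality only if $K$ is a ball.
\end{proposition}

For Euclidean balls, (ii) and (iii) are in \cite{SWY}, and the last inequality in (iv) is due to Artstein-Avidan and Chor \cite{AC}. Part (v) for $n=2$ is in \cite{OWY}.

\section{Proofs}

\subsection{Proof of Proposition \ref{contact}}

Suppose that $x\in K$, $y\in L$, $x+y\in\partial C$, and that $u$ is an outer unit normal of $C$ at $x+y$. Then $h_C(u)=\langle x+y,u\rangle\le h_K(u)+h_L(u)\le h_C(u)$. Therefore
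\begin{equation}\label{touch}
u\in U,\qquad\langle x,u\rangle=h_K(u),\qquad\langle y,u\rangle=h_L(u).
\end{equation}

(i) The function $h_C-h_K-h_L$ vanishes on the cone over $U$. At a density point of its zero set, a second order expansion must vanish identically.

(ii) Since $y\in\partial L$, the body $K+y$ meets $\partial C$. Let $x'\in K$ and $x'+y\in\partial C$, with outer unit normal $u'$. By \eqref{touch}, $h_L=\langle y,\cdot\rangle$ at $u$ and at $u'$, and hence on the convex cone they span. If $u'\ne\pm u$, then $D_L(u)$ vanishes on the projection of $u'$ to $u^\perp$. If $u'=-u$, then $L$ equals its face in direction $u$, which is $\{y\}$, and $D_L(u)=0$. Both cases contradict $f_L(u)>0$. So $u'=u$, and \eqref{touch} gives $u\in U$ and $x'=x$.

(iii) We have $K=\bigcap_{y\in L}(C-y)$. If the compact set $x+L$ were contained in $\inte C$, then $x$ would be an interior point of $K$. So $x+y\in\partial C$ for some $y\in L$, and \eqref{touch} applies. \qed

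\subsection{Proof of Theorem \ref{main}}

As in \cite{SW}, we integrate along rays and dominate by means of the rolling function. We may assume that $\rho B_2^n\subset K\subset\rho^{-1}B_2^n$ with $0<\rho\le 1$. For a normal point $x$, $u=N_K(x)$ and $0<t<\langle x,u\rangle$, put $p(x,t)=(1-t/\langle x,u\rangle)x$. For measurable $E\subset K$,
\begin{equation}\label{polar}
\vol_n(E)=\int_{\partial K}\int_0^{\langle x,u\rangle}\mathbf 1_E(p(x,t))\Big(1-\frac t{\langle x,u\rangle}\Big)^{n-1}dt\,d\mu_K(x).
\end{equation}
Let $r(x)$ be the radius of the largest ball in $K$ that contains $x$. By \cite{SW}, $r>0$ almost everywhere and
\begin{equation}\label{roll}
\int_{\partial K}r(x)^{-\frac{n-1}{n+1}}d\mu_K(x)<\infty .
\end{equation}

\begin{lemma}\label{box}
$K$ contains a ball or a right circular cylinder with center $p(x,t)$ and volume at least $c\,r(x)^{\frac{n-1}2}t^{\frac{n+1}2}$, where $c$ depends only on $n$ and $\rho$.
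\end{lemma}

\begin{proof}
Write $r=r(x)\le1/\rho$ and $\tau=t/\langle x,u\rangle\ge\rho t$. By convexity $B_2^n(p(x,t),\rho\tau)\subset K$. This suffices if $\tau>\min\{r,\frac12\}$, because then $\tau\ge\rho r/2$. Otherwise $K$ contains the two sets
\[
x-\rho\tau u+\sqrt{r\rho\tau}\,(B_2^n\cap u^\perp)\quad\text{and}\quad(1-2\tau)x+\rho\tau u+\rho\tau[-u,u].
\]
The first lies in $B_2^n(x-ru,r)$ and the second in $B_2^n((1-2\tau)x,2\rho\tau)$. Their Minkowski average is the required cylinder.
\end{proof}

By Proposition \ref{contact} and (C3), almost every $x\in\partial K$ is a normal point of one of three types, where $u=N_K(x)$:
\begin{itemize}
\item[(1)] $\kappa(K,x)=0$;
\item[(2)] $\kappa(K,x)>0$ and $u\notin U$;
\item[(3)] $\kappa(K,x)>0$, $u\in U$ and $D_K(u)+D_L(u)=D_C(u)$.
\end{itemize}

\begin{lemma}\label{type2}
If $x$ is of type (2), there is $\varepsilon>0$ such that every translate of $C$ that contains $(1-\varepsilon)K$ contains $[0,x]$.
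\end{lemma}

\begin{proof}
Otherwise there are $y_j$ with $(1-\frac1j)K+y_j\subset C$ and $x+y_j\notin C$. A limit point $y$ satisfies $y\in L$ and $x+y\in\partial C$. Then $u\in U$ by \eqref{touch}, a contradiction.
\end{proof}

Now fix $x$ of type (1) or (3). We write $(\xi,s)$ for $\xi-su$, where $\xi\in u^\perp$, and put $e=(0,1)$. We use the parabolic scaling familiar from the theory of random polytopes, see e.g.\ \cite{CSY}:
\[
T_t(\xi,s)=(t^{-1/2}\xi,t^{-1}s),\qquad \det T_t=t^{-\frac{n+1}2},\qquad K^t=T_t(K-x).
\]
For positive semidefinite $A$ let $P_A=\{(\xi,s):s\ge\frac12\langle A\xi,\xi\rangle\}$. We write $M_t\to M$ if, as $t\to0$, each compact subset of $\inte M$ is eventually contained in $M_t$, and each compact set disjoint from $M$ is eventually disjoint from $M_t$. With $A=W_K(x)$, the Taylor expansion gives $K^t\to P_A$. Moreover,
\begin{equation}\label{pt}
T_t(p(x,\tau t)-x)\to\tau e\qquad\text{for every }\tau>0.
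\end{equation}

For type (1) put $B=0$. For type (3) put $B=W_C(u)>0$, $x_C=\nabla h_C(u)$ and $C^t=T_t(C-x_C)$, so that $C^t\to P_B$ by (C2). In both cases $Q=A-B$ is positive semidefinite and $\det Q=\kappa^C(K,x)$. The shear
\[
\Phi(\xi,s)=\big(\xi,s-\tfrac12\langle B\xi,\xi\rangle\big)
\]
preserves volume, fixes the line $\R e$, and maps $P_A$ onto $P_Q$. If $B>0$, the images under $\Phi$ of the translates of $P_B$ are exactly the half-spaces $\{s\ge\ell(\xi)\}$ with $\ell$ affine.

The next two lemmas show that, after scaling and shearing, translates of $C$ behave like half-spaces.

\begin{lemma}\label{compact}
Let $x$ be of type (1) or (3), $t_j\to0$ and $p_j\to p=\tau e$. Let $C_j$ be translates of $T_{t_j}C$ with $p_j\notin C_j$. After passing to a subsequence, there is an open half-space $H$ with $p\in\overline H$ such that each compact subset of $\Phi^{-1}(H)$ is disjoint from $C_j$ for large $j$.
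\end{lemma}

\begin{proof}
Let $b_j$ be the point of $C_j$ nearest to $p_j$, and $\nu_j=(p_j-b_j)/\|p_j-b_j\|$. If $(b_j)$ is unbounded, any $H$ will do along a subsequence. So let $(b_j)$ be bounded and $\nu_j\to\nu$. We have $\langle q-p_j,\nu_j\rangle\le0$ for $q\in C_j$.

If $B=0$ or $\langle\nu,e\rangle\ge0$, take $H=\{q:\langle q-p,\nu\rangle>0\}$. Since $\Phi^{-1}$ moves points in the direction $e$, and is the identity if $B=0$, we have $\Phi^{-1}(H)\subset H$. The claim follows.

Let $B>0$ and $\langle\nu,e\rangle<0$, and write $C_j=C^{t_j}+w_j$. The point $z_j=b_j-w_j$ maximizes $\langle\cdot,\nu_j\rangle$ on $C^{t_j}$, and $0\in C^{t_j}$. So $\langle z_j,\nu_j\rangle\ge0$. If $(z_j)$ were unbounded, the segments $[0,z_j]\subset C^{t_j}$ would accumulate at a ray in $\{z\in P_B:\langle z,\nu\rangle\ge0\}$. But this set is bounded. Hence $(w_j)$ is bounded, and we may assume that $w_j\to w$. Then $C_j\to P_B+w$ and $p\notin\inte(P_B+w)$. Take for $H$ the complement of $\Phi(P_B+w)$.
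\end{proof}

\begin{lemma}\label{local}
Let $x$ be of type (3) with $\det Q>0$, and let $w\in\R^n$. For all small $t$, the sets $K^t\setminus(C^t+w)$ lie in a common bounded set.
\end{lemma}

\begin{proof}
Here $f_L(u)=f_K(u)f_C(u)\det Q>0$, and $y=\nabla h_L(u)=x_C-x$. Before scaling, the set in question is $K\setminus(C-y+T_t^{-1}w)$. By Proposition \ref{contact}(ii), $K\setminus\{x\}\subset\inte(C-y)$. Since $T_t^{-1}w\to0$, the set lies in any given neighborhood of $x$ for small $t$. The Taylor expansions of $\partial K$ at $x$ and of $\partial C$ at $x_C$ therefore apply to all its points. Write $w=(w',w_n)$. Given $\varepsilon>0$, for small $t$ every $(\xi,s)\in K^t\setminus(C^t+w)$ satisfies
\[
\langle A\xi,\xi\rangle-\varepsilon\|\xi\|^2\le2s\le2w_n+\langle B(\xi-w'),\xi-w'\rangle+\varepsilon\|\xi-w'\|^2 .
\]
If $2\varepsilon$ is less than the smallest eigenvalue of $Q$, this bounds $\xi$, and then $s$.
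\end{proof}

For $p\in K$ put
\[
v(p)=\inf\Big\{\int_{K\setminus(C+z)}\phi:\ p\notin C+z\Big\}.
\]
Then
\begin{equation}\label{wet}
\{v<\delta\}\subset K\setminus K_\delta^{C,\phi}\subset\{v\le\delta\}.
\end{equation}
A translate of $C$ that misses $p$ misses a half-space with $p$ on its boundary. Hence
\begin{equation}\label{half}
v(p)\ge\tfrac12\min\phi\cdot\vol_n(E)\qquad\text{if }E\subset K\text{ is symmetric about }p.
\end{equation}

\begin{lemma}\label{limit}
If $x$ is of type (1), (2) or (3), then
\[
\lim_{t\to0}\frac{v(p(x,t))}{t^{\frac{n+1}2}}=\phi(x)V,\qquad V=c_n^{-\frac{n+1}2}\kappa^C(K,x)^{-\frac12}\in(0,\infty].
\]
\end{lemma}

\begin{proof}
Let $x$ be of type (2). By Lemma \ref{type2}, a translate that misses $p(x,t)$ misses some $q\in(1-\varepsilon)K$. It then misses half of $B_2^n(q,\varepsilon\rho)\subset K$. So $v(p(x,t))\ge c$, and the limit is $\infty$.

Let $x$ be of type (1) or (3). If $\det Q>0$, integration over horizontal sections gives
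\begin{equation}\label{cap}
\vol_n\big(P_Q\cap\{s<h+\langle a,\xi\rangle\}\big)=V\big(h+\tfrac12\langle Q^{-1}a,a\rangle\big)^{\frac{n+1}2}\qquad(h>0,\ a\in u^\perp).
\end{equation}
Let $H$ be an open half-space with $e\in\overline H$. The set $H\cap\inte P_Q$ is nonempty, open and convex. If $\det Q=0$, or if $H$ is not of the form in \eqref{cap}, then it is unbounded and has infinite volume. Otherwise $h\ge1$. In all cases $\vol_n(H\cap P_Q)\ge V$.

Take $t_j\to0$ and translates $C+z_j$ that miss $p(x,t_j)$. By \eqref{pt}, Lemma \ref{compact} applies to $C_j=T_{t_j}(C+z_j-x)$ with $p=e$. Along a subsequence, each compact subset of $\Phi^{-1}(H\cap\inte P_Q)$ lies in $K^{t_j}\setminus C_j$ for large $j$. On such a set $\phi(x+T_{t_j}^{-1}q)\to\phi(x)$ uniformly. So the lower limit is at least $\phi(x)V$.

For the upper limit we may assume that $\det Q>0$. Let $h>1$. By \eqref{pt}, $C^t+he$ misses $T_t(p(x,t)-x)$ for small $t$. By Lemma \ref{local} and dominated convergence,
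\[
\vol_n\big(K^t\setminus(C^t+he)\big)\to\vol_n\big(P_A\setminus(P_B+he)\big)=Vh^{\frac{n+1}2}.
\]
The rescaled weight tends to $\phi(x)$ uniformly on these sets. Now let $h\to1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Apply \eqref{polar} to $E=K\setminus K_\delta^{C,\phi}$ and substitute $t=\tau\delta^{\frac2{n+1}}$. By \eqref{wet}, \eqref{half} and Lemma \ref{box}, the integrand vanishes unless $\tau\le c\,r(x)^{-\frac{n-1}{n+1}}$. By \eqref{roll} we may therefore use dominated convergence. Put
\[
\tau(x)=(\phi(x)V)^{-\frac2{n+1}}=c_n\,\kappa^C(K,x)^{\frac1{n+1}}\phi(x)^{-\frac2{n+1}}.
\]
By Lemma \ref{limit} and \eqref{wet}, for almost every $x$ the integrand tends to $1$ if $\tau<\tau(x)$ and to $0$ if $\tau>\tau(x)$. So the limit is $\int_{\partial K}\tau(x)\,d\mu_K(x)$. If $K$ is $C$-ball convex, then $K_\delta^C\subset K$, which gives the second statement. \qed

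\subsection{Proof of Theorem \ref{random}}

The sequence $a_N=\mathbb E\,\vol_n(K\setminus K^C_{(N)})$ is bounded and nonincreasing. If $M$ is a Poisson variable with mean $\mu$, Chebyshev's inequality gives, for fixed $\varepsilon\in(0,1)$,
\[
a_{\lceil(1+\varepsilon)\mu\rceil}-O(1/\mu)\le\mathbb E\,a_M\le a_{\lfloor(1-\varepsilon)\mu\rfloor}+O(1/\mu).
\]
Since $\frac2{n+1}<1$, the theorem is equivalent to
\begin{equation}\label{poisson}
\lim_{t\to0}t^{-1}\,\mathbb E\,\vol_n(K\setminus\Pi_t)=d_n\,as^C(K).
\end{equation}
Here $\Pi_t$ is the intersection of the translates of $C$ that contain a Poisson process of intensity $t^{-\frac{n+1}2}$ in $K$. By \eqref{polar},
\begin{equation}\label{pint}
t^{-1}\mathbb E\,\vol_n(K\setminus\Pi_t)=\int_{\partial K}\int_0^{\langle x,u\rangle/t}\mathbb P\big(p(x,\tau t)\notin\Pi_t\big)\Big(1-\frac{\tau t}{\langle x,u\rangle}\Big)^{n-1}d\tau\,d\mu_K(x).
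\end{equation}
Divide the set of Lemma \ref{box} into $2^n$ congruent orthants at its center. If each of them contains a point of the process, then the center lies in the convex hull of the process, and hence in $\Pi_t$. So the integrand is at most $2^n\exp(-c\,r(x)^{\frac{n-1}2}\tau^{\frac{n+1}2})$. By \eqref{roll} this is integrable, and it remains to find the pointwise limit.

For type (2) the limit is $0$. This follows from Lemma \ref{type2}, since the convex hull of the process contains $(1-\varepsilon)K$ with probability tending to $1$.

Let $x$ be of type (1) or (3), and let $\eta$ be a Poisson process of intensity $1$ in $\R^n$. Almost surely $\eta$ is locally finite and misses $\partial P_A$. The probability in \eqref{pint} is that of the event
\[
\mathcal A_t:\quad\text{some translate of $T_tC$ contains $\eta\cap K^t$ but not $T_t(p(x,\tau t)-x)$.}
\]
The set $Y=\Phi(\eta\cap P_A)$ is a Poisson process of intensity $1$ in $P_Q$.

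If $\tau e\in\inte\conv Y$, then $\mathcal A_t$ fails for all small $t$. Indeed, otherwise Lemma \ref{compact} yields a half-space $H$, and $H$ contains a point of $Y$. Its preimage under $\Phi$ is a point of $\eta$ that lies in $K^{t_j}\setminus C_j$ for large $j$, a contradiction.

Suppose that $\det Q=0$, and let $0\ne\xi_0\in\ker Q$. For a ball $G\subset P_Q$, both sets $G\pm[0,\infty)\xi_0$ lie in $P_Q$ and have infinite volume. So almost surely both meet $Y$, and then $\conv Y$ meets $G$. Using $n+1$ small balls around the vertices of a simplex that surrounds $\tau e$, we get $\tau e\in\inte\conv Y$ almost surely. Hence $\mathbb P(\mathcal A_t)\to0$.

Suppose that $\det Q>0$. Almost surely $\overline{\conv}\,Y$ is unbounded and projects onto all of $u^\perp$. Its recession cone is thus $[0,\infty)e$, and it is the epigraph of a finite convex function on $u^\perp$. Let $Z_Q$ be the value of this function at $0$. If $\tau>Z_Q$, then $\mathcal A_t$ fails for small $t$, as we have seen.

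If $\tau<Z_Q$, there is an affine $\ell$ with $\ell(0)>\tau$ and $Y\subset\{s>\ell(\xi)\}$. So there is $w$ with
\[
\tau e\notin P_B+w\qquad\text{and}\qquad\eta\cap P_A\subset\inte(P_B+w).
\]
The bounded set of Lemma \ref{local} contains finitely many points of $\eta$. For small $t$, each of them is outside $K^t$ or inside $C^t+w$. Thus $\eta\cap K^t\subset C^t+w$, and by \eqref{pt} the event $\mathcal A_t$ holds for small $t$.

Therefore $\mathbb P(\mathcal A_t)\to\mathbb P(Z_Q>\tau)$ for all but countably many $\tau$, and the inner integral in \eqref{pint} tends to $\mathbb E Z_Q$. For $b=(\det Q)^{-\frac1{2(n+1)}}$, the map $(\xi,s)\mapsto(bQ^{1/2}\xi,b^2s)$ preserves volume and takes $P_Q$ to $P_{\mathrm{Id}}$. Hence $\mathbb EZ_Q=(\det Q)^{\frac1{n+1}}\mathbb EZ_{\mathrm{Id}}$. This proves \eqref{poisson} with $\mathbb EZ_{\mathrm{Id}}$ in place of $d_n$.

To identify the constant, apply \eqref{pint} to the ordinary convex hull in $K=B_2^n$; the same domination holds. The sets $K^t=\{\|\xi\|^2+ts^2\le2s\}$ increase to $\{0\}\cup\inte P_{\mathrm{Id}}$, and $T_t(p(x,\tau t)-x)=\tau e$. So the limit is $\sigma(S^{n-1})\,\mathbb EZ_{\mathrm{Id}}$. By \cite{S94}, ordinary random polytopes satisfy the formula of Theorem \ref{random} with $as(K)$ in place of $as^C(K)$. The limit is thus also $d_n\sigma(S^{n-1})$, and $\mathbb EZ_{\mathrm{Id}}=d_n$. \qed

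\subsection{Proof of Theorem \ref{poly}}

By scaling we may assume that $R=1$. We use $v$ with $\phi\equiv1$, and put
\[
y_a(q)=\tfrac12(1-\|q-a\|^2),\qquad y_i=y_{a_i},\qquad\Omega_\delta=K\setminus K_\delta^R .
\]
The differences $y_a-y_{a'}$ are affine. On $K$ we have $0\le y_i\le\frac12$ and $\|\nabla y_i\|\le1$. For $p\in K$, let $y\le\bar y$ be the two smallest of the numbers $y_k(p)$. Up to null sets, $K$ is partitioned into the sets $K_{ij}$, $i<j$, on which these two are $y_i$ and $y_j$.

Let $\Sigma=\{y_i=y_j=0\}$ and $\theta=\theta_{ij}$. This is an $(n-2)$-sphere of radius $\varrho_0=\cos\frac\theta2$, and the outer normals of the two balls form the angle $\theta$ along it. Let $p$ be a point of the lens $\{y_i,y_j\ge0\}$ at distance $\varrho>0$ from the line through $a_i$ and $a_j$. Then $\varrho\le\varrho_0$, and $p$ is determined by $y_i$, $y_j$ and its nearest point $x\in\Sigma$. Cylindrical coordinates give
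\begin{equation}\label{lens}
dp=\Big(\frac{\varrho}{\varrho_0}\Big)^{n-3}\frac{dy_i\,dy_j}{\sin\theta}\,d\mathcal H^{n-2}(x).
\end{equation}
A third sphere meets $\Sigma$ in an $\mathcal H^{n-2}$-null set, because the bisector of $a_i,a_k$ differs from that of $a_i,a_j$.

We first estimate $v$ from below, using an analog of the Macbeath regions of \cite{BL}.

\begin{lemma}\label{macbeath}
Let $p\in\inte K$ with $y\le\frac14$. Let $e_1,\dots,e_n$ be the standard basis, and let $G$ consist of the vectors $\nabla y_k(p)/y_k(p)$, $k\le m$, and $e_l/\sqrt{\bar y}$, $l\le n$. Let $\Delta(p)$ be the largest absolute value of a determinant of $n$ vectors from $G$. Then $v(p)\ge c/\Delta(p)$.
\end{lemma}

\begin{proof}
Let $M=\{w:|\langle g,w\rangle|\le1\text{ for all }g\in G\}$, and note that $yB_2^n\subset M$. If $g_1,\dots,g_n$ attain $\Delta(p)$, then by Cramer's rule every $g\in G$ is a combination of them with coefficients in $[-1,1]$. Hence $\vol_n(M)\ge(2/n)^n/\Delta(p)$.

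Say $y=y_1(p)$. Put $b=p-a_1$, so that $\frac12\le\|b\|^2$ and $\|b\|\le1-y$. Put $\varepsilon=\frac1{8n}$. Write $w\in\varepsilon M$ as $w'+w''$ with $w'\perp b$ and $w''\in\R b$, and define
\[
q=q(w)=p+w-\psi b,\qquad\psi=1-\sqrt{1-\|w'\|^2/\|b\|^2}.
\]
This map is a shear, so it is injective and preserves volume. We have
\[
\|w\|^2\le n\varepsilon^2\bar y,\qquad0\le\psi\le2\|w\|^2,\qquad|\langle b,w\rangle|\le\varepsilon y,\qquad\|(1-\psi)b+w'\|=\|b\|.
\]
Thus $\|q-a_1\|\le\|b\|+\|w''\|\le1$. For $k\ge2$,
\[
y_k(q)\ge(1-\varepsilon)y_k(p)-\psi-\tfrac12\|q-p\|^2\ge(1-\varepsilon)\bar y-4\|w\|^2\ge0 .
\]
So $q\in K$.

Now let $p\notin B_2^n(a,1)$. The affine function $\ell=y_a-y_1$ satisfies $\ell(a_1)\le0$ and $\ell(p)<-y$. Since $q=(1-\psi)p+\psi a_1+w$,
\[
\ell(q)\le-(1-\psi)y+\langle a-a_1,w\rangle .
\]
Also $y_1(q)\le y-(1-\psi)\langle b,w\rangle$. Adding, we get
\[
y_a(q)\le2\psi y-\langle p-a,w\rangle .
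\]
Let $w_0$ maximize $\langle p-a,\cdot\rangle$ on $\varepsilon M$. The maximum is at least $\varepsilon y$, because $\|p-a\|>1$. For $w$ in the set $\frac34w_0+\frac14\varepsilon M\subset\varepsilon M$ we get $\langle p-a,w\rangle\ge\varepsilon y/2>2\psi y$, and so $q\notin B_2^n(a,1)$. Therefore $v(p)\ge(\varepsilon/4)^n\vol_n(M)$.
\end{proof}

\begin{lemma}\label{except}
There is a constant $c_0$ such that
\[
\vol_n\big(\Omega_\delta\cap\{y\,\bar y^{n/2}>c_0\delta\}\big)=O\big(\delta^{\frac4{n+1}}\log^n\tfrac1\delta\big)=o\big(\delta^{\frac4{n+2}}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{lens}, the subsets $\{y\le\delta\}$ and $\{\bar y\le\delta^{\frac2{n+1}}\}$ of $K$ have volumes $O(\delta)$ and $O(\delta^{\frac4{n+1}})$. As $n\ge3$, we may discard them. Let $p\in\Omega_\delta$ be outside both. For small $\delta$ we have $y\le\frac14$ by \eqref{half}, and so $\Delta(p)\ge c/\delta$ by Lemma \ref{macbeath}.

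If a maximal determinant contains at most two gradients, then $\Delta(p)\le y^{-1}\bar y^{-n/2}$, and thus $y\bar y^{n/2}\le c_0\delta$ with $c_0=1/c$. Otherwise it contains $k\ge3$ gradients. Then one of the finitely many maps
\[
\Psi(q)=\big(\log y_{i_1}(q),\dots,\log y_{i_k}(q),q_{l_1},\dots,q_{l_{n-k}}\big)
\]
satisfies
\[
|\det D\Psi(p)|\ge c\,\delta^{-1}\bar y^{\frac{n-k}2}\ge c\,\delta^{-1}\bar y^{\frac{n-3}2}\ge c\,\delta^{-\frac4{n+1}}.
\]
The functions $y_{i_s}-y_{i_1}$ are affine, so a fiber of $\Psi$ through a regular point lies in the intersection of a line with a sphere. It has at most two points. Moreover, $\Psi$ maps $K\cap\{y>\delta\}$ into a box of volume $O(\log^n\frac1\delta)$. By the area formula, the integral of $|\det D\Psi|$ over this set is $O(\log^n\frac1\delta)$. The lemma follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{ridge}
Let $x\in F_{ij}$ lie on no third sphere, and let $\eta_1,\eta_2>0$. Let $p_t$ be the point with coordinates $(x,t\eta_1,t\eta_2)$ in \eqref{lens}. With $\alpha$, $\beta$, $g_\theta$ as in Section 2,
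\[
\lim_{t\to0}\frac{v(p_t)}{t^{\frac{n+2}2}}=V(\eta):=\inf_{0<s<\theta}\Big(\frac{\alpha\eta_1+\beta\eta_2}{g_\theta(s)}\Big)^{\frac{n+2}2}.
\]
\end{lemma}

\begin{proof}
Let $(i,j)=(1,2)$ and $x=0$. The outer normals at $x$ are $u_1=-a_1$ and $u_2=-a_2$. Let $\xi$ be the projection of $q$ to $\{u_1,u_2\}^\perp$. Near $0$ we use the coordinates $(Y_1,Y_2,\zeta)$ given by $(y_1,y_2,\xi)=(tY_1,tY_2,\sqrt t\,\zeta)$. On bounded sets of these coordinates and for small $t$, the body $K$ is $\{Y_1,Y_2\ge0\}$, and uniformly
\[
\|q\|^2=t\|\zeta\|^2+O(t^2),\qquad dq=(1+o(1))\,t^{\frac{n+2}2}\,\frac{dY\,d\zeta}{\sin\theta}.
\]
The point $p_t$ has coordinates $(\eta,0)$. Write a center as $a=-\alpha u_1-\beta u_2+b$ with $\alpha,\beta\in\R$ and $b\perp u_1,u_2$. Then we have the identity
\begin{equation}\label{ident}
y_a(q)=y_a(0)+\langle b,\xi\rangle+\alpha y_1+\beta y_2+\tfrac12(\alpha+\beta-1)\|q\|^2 .
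\end{equation}
With $h=-y_a(0)/t$ and $\tilde b=b/\sqrt t$, this gives for bounded $a$
\[
y_a/t=-h+\langle\tilde b,\zeta\rangle+\alpha Y_1+\beta Y_2+\tfrac12(\alpha+\beta-1)\|\zeta\|^2+O(t).
\]

For the lower bound, consider a sequence $t\to0$ and balls $B_2^n(a,1)$ that miss $p_t$ and cut off volume $O(t^{\frac{n+2}2})$. The centers are bounded, and $h\ge\alpha\eta_1+\beta\eta_2-O(t)$. Suppose that $(h,\tilde b)$ is unbounded. Dividing $y_a/t$ by its norm, we get along a subsequence a nonzero affine limit $-h_0+\langle b_0,\zeta\rangle$ with $h_0\ge0$. This limit is negative on a subset of $\{Y_1,Y_2>0\}$ of infinite measure, which contradicts Fatou's lemma.

So along a subsequence $h,\tilde b,\alpha,\beta$ converge, and we keep the same letters for the limits. Since $b\to0$ and $y_a(0)\to0$, we have $\|\alpha u_1+\beta u_2\|=1$. By Fatou's lemma, the lower limit of the rescaled volumes is at least $\vol_n(E)/\sin\theta$, where
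\[
E=\big\{Y_1,Y_2>0,\ \alpha Y_1+\beta Y_2+\tfrac12(\alpha+\beta-1)\|\zeta\|^2+\langle\tilde b,\zeta\rangle<h\big\},\qquad h\ge\alpha\eta_1+\beta\eta_2 .
\]
The open set $E$ is nonempty, since $(\alpha,\beta)\ne0$. As its volume is finite, $\alpha,\beta>0$. Thus $\alpha+\beta>1$, and $(\alpha,\beta)$ corresponds to some $s\in(0,\theta)$. Completing the square shows that the volume is smallest for $\tilde b=0$. In that case
\begin{equation}\label{ridgecap}
\begin{split}
\frac{\vol_n(E)}{\sin\theta}&=\int_{\R^{n-2}}\frac{\big(h-\frac12(\alpha+\beta-1)\|\zeta\|^2\big)_+^2}{2\alpha\beta\sin\theta}\,d\zeta\\
&=\frac{\vol_{n-2}(B_2^{n-2})\,(2h)^{\frac{n+2}2}}{n(n+2)\sin\theta\;\alpha\beta(\alpha+\beta-1)^{\frac{n-2}2}}=\Big(\frac h{g_\theta(s)}\Big)^{\frac{n+2}2}.
\end{split}
\end{equation}
This proves the lower bound.

For the upper bound, fix $s$ and $h>\alpha\eta_1+\beta\eta_2$, and take $a=-(1+ht)(\alpha u_1+\beta u_2)$. Then $y_a(0)=-ht+O(t^2)$. By \eqref{ident}, the ball misses $p_t$ for small $t$, and $y_1$, $y_2$, $\|q\|^2$ are $O(t)$ on all of $K\setminus B_2^n(a,1)$. By dominated convergence the rescaled volume tends to \eqref{ridgecap}.
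\end{proof}

\noindent{\bf Proof of Theorem \ref{poly}.}
Put $t=\delta^{\frac2{n+2}}$. Express $t^{-2}\vol_n(\Omega_\delta\cap K_{ij})$ by \eqref{lens}, with $(y_i,y_j)=t\eta$. For $x\in\Sigma\setminus K$ the integrand is eventually $0$. For almost every $x\in F_{ij}$, by Lemma \ref{ridge} and \eqref{wet}, it tends to $\mathbf 1_{\{V<1\}}(\eta)/\sin\theta$ whenever $V(\eta)\ne1$. The set $\{V=1\}$ is null, because $V$ is homogeneous.

Fatou's lemma bounds the lower limit from below. For the upper limit, Lemma \ref{except} allows us to restrict to $\min(\eta_1,\eta_2)\max(\eta_1,\eta_2)^{n/2}\le c_0$. This region has finite area since $n>2$, so dominated convergence applies. Thus
\[
\lim_{\delta\to0}\delta^{-\frac4{n+2}}\vol_n(\Omega_\delta\cap K_{ij})=\mathcal H^{n-2}(F_{ij})\,\frac{\vol_2(\{V<1\})}{\sin\theta}.
\]

We show that the last factor is $\gamma_n(\theta)$. Write $g=g_\theta$. The vector $u(s)=\alpha u_1+\beta u_2$ is the unit vector at angle $s$ from $u_1$. Substituting $\eta_k=\langle u_k,q\rangle$, we see that the factor is the area of the planar set
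\[
\{q:\ \langle u_1,q\rangle>0,\ \langle u_2,q\rangle>0,\ \langle u(s),q\rangle<g(s)\text{ for some }s\}.
\]
The $1$-homogeneous extension of $g$ is a multiple of
\[
\alpha^{\frac2{n+2}}\beta^{\frac2{n+2}}\big(\alpha+\beta-\|\alpha u_1+\beta u_2\|\big)^{\frac{n-2}{n+2}}.
\]
This is a geometric mean of concave functions, hence concave. So $g+g''\le0$, and the gradient $q(s)=g(s)u(s)+g'(s)u'(s)$ satisfies $\langle u(s'),q(s)\rangle\ge g(s')$ for all $s'$, with equality at $s'=s$.

As $s\to0$, the functions $g$ and $g'$ have orders $s^{\frac n{n+2}}$ and $s^{-\frac2{n+2}}$, and $g$ is symmetric about $\theta/2$. Hence the direction of $q(s)$ moves monotonically from one edge of the cone to the other, and our set is swept out by the segments $(0,q(s))$. Its area is
\[
-\frac12\int_0^\theta g(g+g'')\,ds=\frac12\int_0^\theta(g'^2-g^2)\,ds=\gamma_n(\theta),
\]
since $gg'\to0$ at both ends. This also shows that $0<\gamma_n(\theta)<\infty$.

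Finally, suppose that all $F_{ij}$ were $\mathcal H^{n-2}$-null. The complement of their union in $\partial K$ would then be connected and dense, and would lie on a single sphere. Then $K$ would be one of the balls, which is impossible for $m\ge2$ distinct centers. So the sum is positive. \qed

\subsection{Proof of Proposition \ref{prop}}

\noindent{\bf Proof of (i).} This follows from Theorem \ref{main} and $(TK)^{TC}_\delta=T\big(K^C_{\delta/|\det T|}\big)$.

\vskip 2mm
\noindent{\bf Proof of (ii).} Let $K$ be $C$-ball convex. By Proposition \ref{contact}, the integrand in \eqref{sphere} is almost everywhere equal to $f_K\det(D_K^{-1}-D_C^{-1})^{\frac1{n+1}}$ if $f_K>0$, and to $0$ otherwise. It is thus a fixed function of $D_K$ and $D_C$. Since $K\cup M$ is convex, $h_{K\cup M}=\max\{h_K,h_M\}$ and $h_{K\cap M}=\min\{h_K,h_M\}$. Hessians agree almost everywhere on a set where the functions agree. So $(D_{K\cup M},D_{K\cap M})$ is almost everywhere a permutation of $(D_K,D_M)$, and the claim follows.

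\vskip 2mm
\noindent{\bf Proof of (iii).} Let $K_j\to K$, with corresponding sets $L_j$ and $U_j$, and let $d\nu=f_C^{\frac n{n+1}}d\sigma$. Put $a_j=\mathbf 1_{U_j}f_{K_j}/f_C$ and $b_j=f_{L_j}/f_C$, read as $0$ where $f_C=0$. By Proposition \ref{contact} and \eqref{sphere},
\[
0\le a_j,b_j\le1\ \text{ a.e.},\qquad as^C(K_j)=\int a_j^{\frac n{n+1}}b_j^{\frac1{n+1}}d\nu .
\]
Pass to a subsequence that attains the upper limit and along which $L_j\to L'\subset L$, and $a_j\to a$, $b_j\to b$ weak$^*$ in $L^\infty(\sigma)$. An interior point $y$ of $L$ satisfies $K+y\subset\inte C$, so it lies in $L_j$ for large $j$. Hence either $L'=L$, or $L$ has no interior points and $f_{L'}=f_L=0$ almost everywhere.

By (C1) and the weak continuity of surface area measures, $af_C\le f_K$ and $bf_C\le f_L$ almost everywhere. The integral above is concave and norm continuous in $(a_j,b_j)\in L^2(\nu)^2$, hence weakly upper semicontinuous. Therefore
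\[
\limsup_j as^C(K_j)\le\int a^{\frac n{n+1}}b^{\frac1{n+1}}d\nu\le as^C(K).
\]

\noindent{\bf Proof of (iv).} By Proposition \ref{contact} and Minkowski's determinant inequality,
\[
f_K^{\frac1{n-1}}+f_L^{\frac1{n-1}}\le f_C^{\frac1{n-1}}\qquad\text{almost everywhere on }\{f_K>0\}.
\]
Put $s=(f_K/f_C)^{\frac n{n+1}}\in[0,1]$. By (C3), $\int s\,d\nu=as(K)$ and $\nu(S^{n-1})=as(C)$, so indeed $\lambda\le1$. By \eqref{sphere},
\[
as^C(K)\le\int F(s)\,d\nu,\qquad F(s)=s(1-s^k)^l,\quad k=\tfrac{n+1}{n(n-1)},\quad l=\tfrac{n-1}{n+1}.
\]
Since $l<1$, the derivative $F'(s)=(1-s^k)^l-kls^k(1-s^k)^{l-1}$ is strictly decreasing. Jensen's inequality gives the claim. For $K=\lambda C$ we have $L=(1-\lambda)C$, and equality holds. The function $\lambda^n(1-\lambda)$ increases strictly on $[0,\frac n{n+1}]$ and decreases strictly on $[\frac n{n+1},1]$, which gives the last assertion.

\vskip 2mm
\noindent{\bf Proof of (v).} Let $R=1$. First let $r<\frac n{n+1}$. By the affine isoperimetric inequality (see \cite{Schneider}), the number $\lambda$ in (iv) satisfies $\lambda\le r$, with equality only for ellipsoids. So (iv) gives the claim. If equality holds, then $K$ is an ellipsoid, and $f_K$ is constant by the strict concavity of $F$. Hence $K$ is a ball.

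Now let $r\ge\frac n{n+1}$, and let $\lambda\le1$ be the radius of the ball with the same surface area as $K$. By the isoperimetric inequality $\lambda\ge r$, with equality only for balls. Since $K+L\subset B_2^n$, the Brunn--Minkowski inequality for surface area shows that $L$ has surface area at most $(1-\lambda)^{n-1}\sigma(S^{n-1})$. By \eqref{sphere}, H\"older's inequality and (C1),
\begin{align*}
as^1(K)&\le\Big(\int f_K\,d\sigma\Big)^{\frac n{n+1}}\Big(\int f_L\,d\sigma\Big)^{\frac1{n+1}}\\
&\le\sigma(S^{n-1})\big(\lambda^n(1-\lambda)\big)^{\frac{n-1}{n+1}}\le as^1(rB_2^n).
\end{align*}
Equality forces $\lambda=r$, so that $K$ is a ball. \qed

\end{document}
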